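\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\hb}{\widehat\beta}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hs}{\widehat s}
\newcommand{\bX}{\mathbf X}
\newcommand{\R}{\mathbb R}
\newcommand{\Ep}{\mathrm E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Error Bounds for Cross-Validated Lasso,\\ with a Sharper Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chetverikov, Liao and Chernozhukov on
the prediction error of the Lasso tuned by $K$-fold cross-validation, and of
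their accompanying sparsity, $L^2$ and $L^1$ bounds. The original argument
rests on first- and second-order Stein formulas and on the concentration of the
in-sample error around its conditional mean. We replace these by one change of
variables in a Gaussian integral, and we pass from the training samples to the
full sample by a deterministic inequality. The proof needs less smoothness of
the noise and gives a stronger conclusion. With Gaussian noise, $n$
observations, $p$ covariates and $s$ non-zero coefficients, the rate in the
prediction and $L^2$ norms is $\sqrt{s\log(pn)/n}$, which improves on the
original rate by a factor of $\sqrt{\log p}$.
\end{abstract}

\noindent\textbf{Keywords:} cross-validation, Lasso, sparsity, change of
variables, non-asymptotic bounds.

\section{Introduction}

The Lasso estimator of Tibshirani \cite{T96} is usually tuned by
cross-validation. Its standard theory, as in \cite{BRT09}, requires the penalty
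parameter to dominate the empirical correlations between the covariates and the
noise, and the cross-validated penalty is typically too small for this.
Chetverikov, Liao and Chernozhukov \cite{CLC21} showed that the cross-validated
Lasso is nevertheless rate optimal up to a logarithmic factor. The aim of this
paper is to prove their theorem by a much shorter argument.

The data $(X_i,Y_i)_{i=1}^n$ are independent copies of a pair
$(X,Y)\in\R^p\times\R$ satisfying
\[
Y=X'\beta+\eps,\qquad \Ep[\eps\mid X]=0,
\]
where $\beta$ has at most $s\ge1$ non-zero components and $p\ge2$ may be far
larger than $n$. Let $\hb(\hl)$ be the Lasso estimator computed from the whole
sample with the cross-validated penalty $\hl$, and put
\begin{equation}\label{eq:R}
R_n=s\log(pn)+\log^{r+1}n,
\end{equation}
where $r\geq 0$ measures the tails of the noise ($r=0$ in the Gaussian case).
The main theorem of \cite{CLC21} states that, for every $\alpha\in(0,1)$,
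\begin{equation}\label{eq:CLC}
\frac1n\sum_{i=1}^n\big(X_i'(\hb(\hl)-\beta)\big)^2\le \frac{CR_n\log(p/\alpha)}{n}
\end{equation}
with probability at least $1-\alpha-Cn^{-c}$. We prove, under slightly weaker
assumptions, that the left-hand side is at most $CR_n/n$ with probability at
least $1-Cn^{-c}$.

Cross-validation controls, fairly directly, the $L^2$ error of the estimators
computed from the training samples. Two difficulties remain. One is to show
that these estimators are sparse, so that their in-sample error is also small.
The other is to transfer the conclusion to the full sample. For the first, we
shift the Gaussian vector that generates the noise by the error in the fitted
values. This map is one-to-one, and its Jacobian is exponentially large in the
number of selected covariates. Since the Gaussian measure has mass one, many
covariates can be selected only with small probability, unless the shift is
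large. For the second, we compare all the estimators with the true coefficient
vector thresholded at the penalty level.

Other work on the subject concerns different regimes or different estimators.
Homrighausen and McDonald \cite{HM17} restrict the candidate set of tuning
parameters, and Miolane and Montanari \cite{MM21} take a Gaussian design with
$p$ proportional to $n$. Lecu\'e and Mitchell \cite{LM12}, Chatterjee and
Jafarov \cite{CJ15}, and Chetverikov and S{\o}rensen \cite{CS21} modify either
the final estimator or the rule for choosing the penalty. We know of no earlier
proof of \eqref{eq:CLC} other than that of \cite{CLC21}.

Several of our ingredients have precedents. The outline of the proof, the
analysis of the validation step, and the idea of adding up the training
criteria are due to \cite{CLC21}. Changes of variables along shifts of Gaussian
space are classical; see \cite{R74,UZ00}. The closest relative of our use of
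them is in the work of Jiang \cite[Lemma 6]{J26}, who bounds an exponential
moment of the support size of a randomly reweighted mixture estimator by means
of an injective transformation of Gamma weights and a lower bound on its
Jacobian. The piecewise affine form of the Lasso fit is the one behind the
degrees of freedom formula of \cite{ZHT07,TT12}, and the union bound over
projections in Section \ref{sec:proofs5} is used in \cite{BZ21,CLC21}.

Sections \ref{sec:cv} and \ref{sec:cond} define the procedure and list the
conditions. Section \ref{sec:main} states the error bounds, and Section
\ref{sec:sparse} the sparsity bound on which they rest. These are proved in
Sections \ref{sec:proofs4} and \ref{sec:proofs5}, respectively. Section
\ref{sec:tech} records the standard inequalities that we quote. No result of
\cite{CLC21} is used.

\medskip\noindent\textbf{Notation.} We write $\|\delta\|_0$ for the number of
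non-zero components of $\delta$, and $\mathcal S^p(\ell)$ for the set of
$\delta\in\R^p$ with $\|\delta\|_2=1$ and $\|\delta\|_0\le\ell$. The support of
$\beta$ is $S$, and $\delta_S$ is the restriction of $\delta$ to $S$. For
$J\subset\{1,\dots,n\}$, the matrix $\bX_J$ has rows $X_i'$, $i\in J$, and
$Y_J$, $\eps_J$ are the corresponding vectors; $\bX$ is the full design matrix.
The prediction norm is $\|\delta\|_{2,n}=n^{-1/2}\|\bX\delta\|_2$. Numbers of
results in \cite{CLC21} refer to its arXiv version.

\section{Cross-Validation}\label{sec:cv}

For a non-empty $J\subset\{1,\dots,n\}$ and $\lambda>0$, let $\hb_J(\lambda)$
minimize
\[
L_J(b)=\|Y_J-\bX_Jb\|_2^2+|J|\lambda\|b\|_1 .
\]
In \cite{CLC21}, $X$ has a density, which makes the minimizer almost surely
unique. We do not need this. We take a sparsest minimizer, with ties broken by
a fixed ordering of the sign vectors. The columns of $\bX_J$ that it selects
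are linearly independent. Indeed, along a null vector of these columns $L_J$ is
locally affine, hence constant, and we could move along it until one more
coefficient vanishes. In particular, $\|\hb_J(\lambda)\|_0\le n$. We will also
use the optimality condition
\begin{equation}\label{eq:kkt}
2\bX_J'\big(Y_J-\bX_J\hb_J(\lambda)\big)=|J|\lambda g,
\end{equation}
where $g$ is a subgradient of $\|\cdot\|_1$ at $\hb_J(\lambda)$. That is,
$\|g\|_\infty\le1$, and $g_j$ is the sign of the $j$th coefficient whenever
that coefficient is non-zero.

Fix $K\ge2$ and a partition of $\{1,\dots,n\}$ into folds $I_1,\dots,I_K$. Put
$J_0=\{1,\dots,n\}$ and $J_k=J_0\setminus I_k$, and write $\hb=\hb_{J_0}$ and
$\hb_{-k}=\hb_{J_k}$. Given a candidate set $\Lambda_n$, let $\hl$ minimize
\[
\mathrm{CV}(\lambda)=\sum_{k=1}^K\|Y_{I_k}-\bX_{I_k}\hb_{-k}(\lambda)\|_2^2
\]
over $\lambda\in\Lambda_n$. The object of study is $\hb(\hl)$.

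\section{Regularity Conditions}\label{sec:cond}

Fix constants $c_1,C_1>0$, $a\in(0,1)$, $q>4$ and $r\ge0$, and let
$M_n=(\Ep\|X\|_\infty^q)^{1/q}$.

\begin{assumption}[Covariates]\label{as:X}
(a) $\Pr(|X'\delta|\ge c_1)\ge c_1$ for every $\delta\in\mathcal S^p(n+s)$.
(b) $\Ep[(X'\delta)^2]\le C_1^2$ for every
$\delta\in\mathcal S^p(n^{2/q+c_1}M_n^2s\log^3(pn))$.
\end{assumption}

\begin{assumption}[Growth condition]\label{as:growth}
$n^{4/q}M_n^4s\log^4(pn)\le C_1n^{1-c_1}$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
$\eps=Q(X,e)$, where $e\sim N(0,1)$ is independent of $X$, and $Q(x,t)$ has a
continuous derivative $Q_2(x,t)$ in $t$ with
$c_1\le Q_2(x,t)\le C_1(1+|t|^r)$ for all $x$ and $t$.
\end{assumption}

\begin{assumption}[Candidate set]\label{as:grid}
$\Lambda_n=\{C_1a^l\colon l=0,1,2,\dots;\ a^l\ge c_1/n\}$.
\end{assumption}

\begin{assumption}[Dataset partition]\label{as:folds}
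$|I_k|\ge c_1n$ for $k=1,\dots,K$.
\end{assumption}

These are the assumptions of \cite{CLC21}, except that we have dropped their
conditions on the second and third derivatives of $Q$. We write
$\eps_i=Q(X_i,e_i)$, so that $e_1,\dots,e_n$ are independent $N(0,1)$ variables
that are independent of $\bX$.

\section{Main Results}\label{sec:main}

In this section $R_n$ is given by \eqref{eq:R}, and $c,C>0$ depend only on
$c_1$, $C_1$, $K$, $a$, $q$ and $r$.

\begin{theorem}[Prediction Norm Bound]\label{thm:pred}
Under Assumptions \ref{as:X}--\ref{as:folds}, with probability at least
$1-Cn^{-c}$,
\[
\|\hb(\hl)-\beta\|_{2,n}\le\sqrt{CR_n/n}.
\]
\end{theorem}

\begin{remark}[Relation to the original theorem]
Since $\log(p/\alpha)\ge\log2$, Theorem \ref{thm:pred} implies \eqref{eq:CLC},
which is Theorem 4.1 of \cite{CLC21}, for every $\alpha\in(0,1)$. (The
convention $p\ge2$ is implicit there, as the factor $\log^2p$ in their sparsity
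bound shows.) If $r=0$ and $p$ is at least a fixed power of $n$, our rate is
$\sqrt{s\log p/n}$. This is the rate obtained in \cite{BRT09} with a penalty
chosen from knowledge of the noise level.
\end{remark}

\begin{remark}[On the proof of Theorem \ref{thm:pred}]
There are three steps. Lemma \ref{lem:cv} bounds the $L^2$ errors of the
training estimators $\hb_{-k}(\hl)$. Lemma \ref{lem:insample} bounds their
in-sample errors, by means of the sparsity bound of Section \ref{sec:sparse}.
Lemma \ref{lem:refit} passes to $\hb(\hl)$. The sparsity bound has an
exponential tail and involves the realized error, so a union bound makes it
available at the random point $\hl$. For this reason the conditional means and
quantiles of the errors, through which the original proof proceeds, never
appear. The factor $\log p$ in \eqref{eq:CLC} arises in \cite{CLC21} from
bounding the inner product of the noise with a training fit. Lemma
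\ref{lem:refit} avoids that term.
\end{remark}

The remaining results of \cite{CLC21} on $\hb(\hl)$ follow in a few lines.

\begin{theorem}[Sparsity Bound]\label{thm:l0}
Under Assumptions \ref{as:X}--\ref{as:folds}, with probability at least
$1-Cn^{-c}$, we have $\|\hb(\hl)\|_0\le CR_n\log p$.
\end{theorem}

\begin{theorem}[$L^1$ and $L^2$ Norm Bounds]\label{thm:l12}
Under Assumptions \ref{as:X}--\ref{as:folds}, with probability at least
$1-Cn^{-c}$,
\[
\|\hb(\hl)-\beta\|_2\le\sqrt{CR_n/n}
\quad\text{and}\quad
\|\hb(\hl)-\beta\|_1\le CR_n\sqrt{(\log p)/n}.
\]
\end{theorem}

\begin{corollary}[Out-of-Sample Prediction Norm Bound]\label{cor:out}
Under Assumptions \ref{as:X}--\ref{as:folds}, with probability at least
$1-Cn^{-c}$, we have $(\hb(\hl)-\beta)'\Ep[XX'](\hb(\hl)-\beta)\le CR_n/n$.
\end{corollary}

These imply Theorems 4.2 and 4.3 and Corollary 4.1 of \cite{CLC21}, whose
bounds have additional logarithmic factors and depend on $\alpha$.

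\section{General Sparsity Bound}\label{sec:sparse}

The following result takes the place of both general sparsity bounds of
\cite{CLC21}. It holds for every design and every penalty, and it uses only the
lower bound on $Q_2$.

\begin{theorem}[Sparsity Bound via In-Sample Error]\label{thm:sparse}
Let Assumption \ref{as:noise} hold, and fix a non-empty $J\subset\{1,\dots,n\}$,
$\lambda>0$ and $x>0$. Conditionally on $\bX$, with probability at least
$1-6\exp(-x)$,
\[
\|\hb_J(\lambda)\|_0\le C\Big(s+x+(\log p)\|\bX_J(\hb_J(\lambda)-\beta)\|_2^2\Big),
\]
where $C$ depends only on $c_1$.
\end{theorem}

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs4}

Assumptions \ref{as:X}--\ref{as:folds} are in force throughout this section.
The constants $c,C>0$ depend only on $c_1,C_1,K,a,q,r$ and may vary between
occurrences, and $u\lesssim v$ means $u\le Cv$. \emph{With high probability}
means with probability at least $1-Cn^{-c}$. We may assume that $n$ exceeds any
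such constant, since otherwise $C$ can be increased until the claims are void.

Write $h(\lambda)=\hb(\lambda)-\beta$ and $h_k(\lambda)=\hb_{-k}(\lambda)-\beta$,
and set
\[
\ell=\lceil n^{c_1/2}s\log^2(pn)\rceil .
\]
Assumption \ref{as:X}(a) gives $M_n\ge c$, so $s\log^4(pn)\lesssim n^{1-c_1}$ by
Assumption \ref{as:growth}. Hence
\begin{equation}\label{eq:ell}
\ell\le n,\qquad \ell\le n^{2/q+c_1}M_n^2s\log^3(pn),\qquad
\frac{R_n\log p}{\ell}\lesssim n^{-c}.
\end{equation}
Since $|\Lambda_n|\lesssim\log n$, Theorem \ref{thm:sparse} with $x=\log n$ and
a union bound show that, with high probability,
\begin{equation}\label{eq:sparsehat}
\|\hb_{J_k}(\hl)\|_0\lesssim s+\log n+(\log p)\|\bX_{J_k}(\hb_{J_k}(\hl)-\beta)\|_2^2,
\qquad k=0,\dots,K.
\end{equation}

\subsection{Preliminary Lemmas}

The first two lemmas are routine facts about the design and the noise.

\begin{lemma}\label{lem:design}
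With high probability, for every non-empty union of folds $J$ and every
$\delta\in\R^p$,
\begin{equation}\label{eq:design}
c\|\delta\|_2-\frac{C\|\delta\|_1}{\sqrt\ell}\le\frac{\|\bX_J\delta\|_2}{\sqrt n}
\le C\|\delta\|_2+\frac{C\|\delta\|_1}{\sqrt\ell}.
\end{equation}
\end{lemma}

\begin{proof}
By Assumption \ref{as:X} and \eqref{eq:ell}, $c_1^3\le\Ep[(X'\delta)^2]\le C_1^2$
on $\mathcal S^p(\ell)$. Fix $k$ and let $\Delta$ be the supremum over
$\mathcal S^p(\ell)$ of
$\big||I_k|^{-1}\|\bX_{I_k}\delta\|_2^2-\Ep[(X'\delta)^2]\big|$. Symmetrize, and
apply Lemma \ref{lem:rv} to the $X_i$ padded with zeros to dimension $pn$. By
the Cauchy--Schwarz inequality and
$\Ep\max_i\|X_i\|_\infty^2\le n^{2/q}M_n^2$, this gives
\[
\Ep\Delta\lesssim\gamma\,(\Ep\Delta+C_1^2)^{1/2},\qquad
\gamma^2=n^{2/q-1}M_n^2\,\ell\log(pn)\log^3n .
\]
Assumption \ref{as:growth} implies $\gamma^2\lesssim n^{-c_1/2}\log^3n$, so
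$\Ep\Delta\lesssim n^{-c}$, and $\Delta\le c_1^3/2$ with high probability.
Summing over the folds in $J$, we get $c\le n^{-1/2}\|\bX_J\delta\|_2\le C$ on
$\mathcal S^p(\ell)$.

For general $\delta$ we use the block decomposition of \cite{CRT06}. Write
$\delta=\delta^0+\delta^1+\cdots$, where $\delta^0$ holds the $\ell$ entries
largest in absolute value, $\delta^1$ the next $\ell$, and so on. Then
$\|\delta^{j+1}\|_2\le\|\delta^j\|_1/\sqrt\ell$, so
$\sum_{j\ge1}\|\delta^j\|_2\le\|\delta\|_1/\sqrt\ell$. Both bounds follow from
the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:noise}
With high probability, for all $k=1,\dots,K$ and $\lambda\in\Lambda_n$,
\begin{align}
\|\bX_{J_k}'\eps_{J_k}\|_\infty&\lesssim\sqrt{n\log(pn)},\label{eq:score}\\
|\eps_{I_k}'\bX_{I_k}h_k(\lambda)|&\lesssim(\log n)^{(r+1)/2}\|\bX_{I_k}h_k(\lambda)\|_2,\label{eq:cross}\\
\sqrt n\|h_k(\lambda)\|_2&\lesssim\|\bX_{I_k}h_k(\lambda)\|_2.\label{eq:smallball}
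\end{align}
\end{lemma}

\begin{proof}
Assumption \ref{as:noise} and $\Ep[\eps\mid X]=0$ give
$|Q(X_i,t)|\lesssim1+|t|^{r+1}$. Let $\bar e_i$ be $e_i$ clipped to
$[-2\sqrt{\log n},2\sqrt{\log n}]$, and put
$\mu_i=\Ep[Q(X_i,\bar e_i)\mid X_i]$ and $\xi_i=Q(X_i,\bar e_i)-\mu_i$. Since
$\Pr(\bar e_i\ne e_i)\le2n^{-2}$, the Cauchy--Schwarz inequality gives
$|\mu_i|\lesssim1/n$. Therefore $\sum_i(\eps_i-\xi_i)^2\lesssim1$ with high
probability. By Lemma \ref{lem:design}, the columns of $\bX$ have norm at most
$C\sqrt n$ with high probability. It thus suffices to prove \eqref{eq:score} and
\eqref{eq:cross} with $\xi$ in place of $\eps$. Given $\bX$, the $\xi_i$ are
independent and centered, have variance at most $C$, are bounded by
$C(\log n)^{(r+1)/2}$, and are $C(\log n)^{r/2}$-Lipschitz in $e_i$.

By Markov's inequality, $\max_i\|X_i\|_\infty\le n^{2/q}M_n$ with probability at
least $1-1/n$. Lemma \ref{lem:conc}(a) with $x=\log(pn)$ and a union bound then
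give, with high probability,
\[
\|\bX_{J_k}'\xi_{J_k}\|_\infty\lesssim\sqrt{n\log(pn)}+n^{2/q}M_n(\log n)^{(r+1)/2}\log(pn).
\]
By Assumption \ref{as:growth} and $q>4$, the last term is at most
$Cn^{1/4+1/q}(\log n)^{(r+1)/2}\lesssim\sqrt n$. This proves \eqref{eq:score}.

Now fix $k$ and $\lambda$, and condition on the observations in $J_k$, which
fixes $h_k=h_k(\lambda)$. If we also condition on $\bX_{I_k}$, then
$\xi_{I_k}'\bX_{I_k}h_k$ is a centered function of $e_{I_k}$ with Lipschitz
constant $C(\log n)^{r/2}\|\bX_{I_k}h_k\|_2$. By Lemma \ref{lem:conc}(b), it
satisfies the bound in \eqref{eq:cross} with probability at least $1-2/n$. Next,
$\|h_k\|_0\le n+s$. By Assumption \ref{as:X}(a) and Lemma \ref{lem:conc}(c), at
least $c_1|I_k|/2$ indices $i\in I_k$ satisfy $|X_i'h_k|\ge c_1\|h_k\|_2$, with
probability at least $1-\exp(-cn)$. This gives \eqref{eq:smallball}. A union
bound over $k$ and $\lambda$ finishes the proof.
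\end{proof}

Let $\mathcal E$ be the event on which
\eqref{eq:sparsehat}--\eqref{eq:smallball} hold. It has high probability, and
the rest of this section is deterministic.

\begin{lemma}\label{lem:cv}
On $\mathcal E$, we have $n\|h_k(\hl)\|_2^2\lesssim R_n$ for $k=1,\dots,K$.
\end{lemma}

\begin{proof}
We first exhibit one good candidate, by the usual argument \cite{BRT09}. The
grid $\Lambda_n$ is geometric and $\log(pn)\lesssim n^{1/4}$, so by
\eqref{eq:score} it contains a point $\lambda_0\lesssim\sqrt{\log(pn)/n}$ with
$|J_k|\lambda_0\ge4\|\bX_{J_k}'\eps_{J_k}\|_\infty$ for all $k\geq 1$. Put
$\delta=h_k(\lambda_0)$. From $L_{J_k}(\beta+\delta)\le L_{J_k}(\beta)$ and
$\|\beta\|_1-\|\beta+\delta\|_1\le2\|\delta_S\|_1-\|\delta\|_1$ we get
\[
\|\bX_{J_k}\delta\|_2^2\le|J_k|\lambda_0\big(2\sqrt s\|\delta\|_2-\tfrac12\|\delta\|_1\big).
\]
In particular $\|\delta\|_1\le4\sqrt s\|\delta\|_2$. As $s/\ell\lesssim n^{-c}$,
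the lower bound in \eqref{eq:design} gives
$n\|\delta\|_2^2\lesssim n\lambda_0\sqrt s\|\delta\|_2$. The upper bound then
gives
$\|\bX_{I_k}\delta\|_2^2\lesssim n\|\delta\|_2^2\lesssim s\log(pn)$.

Let $D(\lambda)=\sum_{k=1}^K\|\bX_{I_k}h_k(\lambda)\|_2^2$. Expanding the
squares in $\mathrm{CV}$ and using \eqref{eq:cross}, we find
\[
\Big|\mathrm{CV}(\lambda)-\sum_{i=1}^n\eps_i^2-D(\lambda)\Big|
\le\tfrac12D(\lambda)+C\log^{r+1}n,\qquad\lambda\in\Lambda_n.
\]
Since $\mathrm{CV}(\hl)\le\mathrm{CV}(\lambda_0)$, it follows that
$D(\hl)\le3D(\lambda_0)+C\log^{r+1}n\lesssim R_n$. Now apply
\eqref{eq:smallball}.
\end{proof}

\begin{lemma}\label{lem:insample}
On $\mathcal E$, we have $\|\bX_{J_k}h_k(\hl)\|_2^2\lesssim R_n$ for
$k=1,\dots,K$.
\end{lemma}

\begin{proof}
Put $h_k=h_k(\hl)$ and $U=\|\bX_{J_k}h_k\|_2^2$. Combining \eqref{eq:design},
the inequality $\|h_k\|_1^2\le\|h_k\|_0\|h_k\|_2^2$, Lemma \ref{lem:cv} and
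\eqref{eq:sparsehat}, we obtain
\[
U\lesssim n\|h_k\|_2^2\Big(1+\frac{\|h_k\|_0}{\ell}\Big)
\lesssim R_n\Big(1+\frac{s+\log n+U\log p}{\ell}\Big)
\lesssim R_n+\frac{R_n\log p}{\ell}\,U .
\]
By \eqref{eq:ell}, the last term can be absorbed into the left-hand side.
\end{proof}

\begin{lemma}\label{lem:refit}
Suppose that $\|\bX\delta\|_2\lesssim\sqrt n\|\delta\|_2$ for all $\delta$
supported on $S$. Then, for every $\lambda>0$,
\[
\|\bX h(\lambda)\|_2^2\lesssim W:=\max_{1\le k\le K}
\Big(n\|h_k(\lambda)\|_2^2+\|\bX_{J_k}h_k(\lambda)\|_2^2
+\frac sn\|\bX_{J_k}'\eps_{J_k}\|_\infty^2\Big).
\]
\end{lemma}

\begin{proof}
We omit the argument $\lambda$. Let $g_k$ be the subgradient in \eqref{eq:kkt}
for $J=J_k$, and define $b\in\R^p$ by $b_j=\beta_j1\{|\beta_j|>\lambda\}$. We
show that the fit of $b$ is close both to that of $\beta$ and to that of $\hb$.

\medskip\noindent\textbf{Step 1.} Let $j\in S$ and $|\beta_j|\le\lambda$. If the
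$j$th coefficient of $\hb_{-1}$ is zero, then $|\beta_j|=|h_{1j}|$. Otherwise
$|g_{1j}|=1$, so $|\beta_j|\le\lambda|g_{1j}|$. Hence
$\|b-\beta\|_2\le\|h_1\|_2+\lambda\|(g_1)_S\|_2$. The columns of $\bX_{J_1}$
indexed by $S$ form a matrix of operator norm at most $C\sqrt n$, so
\eqref{eq:kkt} gives
\[
|J_1|\lambda\|(g_1)_S\|_2\lesssim
\sqrt s\|\bX_{J_1}'\eps_{J_1}\|_\infty+\sqrt n\|\bX_{J_1}h_1\|_2\lesssim\sqrt{nW}.
\]
Since $|J_1|\ge c_1n$, we conclude that
\begin{equation}\label{eq:b}
\|\bX(b-\beta)\|_2^2\lesssim n\|b-\beta\|_2^2\lesssim W.
\end{equation}

\noindent\textbf{Step 2.} Expanding the square in $L_{J_k}$ and using
\eqref{eq:kkt}, we get
\begin{equation}\label{eq:gap}
L_{J_k}(b)-L_{J_k}(\hb_{J_k})=\|\bX_{J_k}(b-\hb_{J_k})\|_2^2
+|J_k|\sum_{j=1}^p\lambda(|b_j|-g_{kj}b_j),\qquad k=0,\dots,K.
\end{equation}
The summands are non-negative. For $k\ge1$, the $j$th summand vanishes unless
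$b_j\ne0$ and the $j$th coefficient of $\hb_{-k}$ is zero or has the sign
opposite to $\beta_j$. In that case $\lambda<|\beta_j|\le|h_{kj}|$, and the
summand is at most $2h_{kj}^2$. Together with \eqref{eq:b}, this shows that
\eqref{eq:gap} is at most $CW$ for $k\ge1$. Finally,
$\sum_{k=1}^KL_{J_k}=(K-1)L_{J_0}$, and $\hb_{-k}$ minimizes $L_{J_k}$. So, by
\eqref{eq:gap} with $k=0$,
\[
\|\bX(b-\hb)\|_2^2\le L_{J_0}(b)-L_{J_0}(\hb)
\le\frac1{K-1}\sum_{k=1}^K\big(L_{J_k}(b)-L_{J_k}(\hb_{-k})\big)\lesssim W.
\]
The lemma follows from this and \eqref{eq:b}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pred}}

On $\mathcal E$, the hypothesis of Lemma \ref{lem:refit} holds by
\eqref{eq:design}, because $s\le\ell$. At $\lambda=\hl$, the three terms in $W$
are at most $CR_n$ by Lemma \ref{lem:cv}, Lemma \ref{lem:insample} and
\eqref{eq:score}, respectively. Thus
$n\|h(\hl)\|_{2,n}^2\lesssim R_n$ on $\mathcal E$. \qed

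\subsection{Proofs of Theorems \ref{thm:l0} and \ref{thm:l12} and of Corollary \ref{cor:out}}

We stay on $\mathcal E$ and put $h=h(\hl)$. The bound just proved and
\eqref{eq:sparsehat} with $k=0$ give $\|\hb(\hl)\|_0\lesssim R_n\log p$, which
is Theorem \ref{thm:l0}. It follows that $\|h\|_0\lesssim R_n\log p$ and
$\|h\|_1\lesssim\sqrt{R_n\log p}\,\|h\|_2$. By \eqref{eq:ell} and the lower
bound in \eqref{eq:design}, we then have
$\|h\|_2\lesssim\|h\|_{2,n}\lesssim\sqrt{R_n/n}$, and Theorem \ref{thm:l12}
follows. Lastly, $\|h\|_0\le\ell$, so $h'\Ep[XX']h\le C_1^2\|h\|_2^2$ by
Assumption \ref{as:X}(b). This proves Corollary \ref{cor:out}. \qed

\section{Proofs for Section \ref{sec:sparse}}\label{sec:proofs5}

Here we condition on $\bX$ and fix $J$ and $\lambda$. Let $m=|J|$ and
$Z=\bX_J$, and let $Z_A$ consist of the columns of $Z$ indexed by
$A\subset\{1,\dots,p\}$. We write $e$ for $e_J\sim N(0,I_m)$, and
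$Q(e)=(Q(X_i,e_i))_{i\in J}$ for the noise vector. We regard
\[
\hb=\hb_J(\lambda),\qquad \hs=\|\hb\|_0,\qquad u=Z(\hb-\beta)
\]
as functions of $e\in\R^m$.

\subsection{Preliminary Lemma}

\begin{lemma}\label{lem:cov}
Under Assumption \ref{as:noise},
\[
\Ep\Big[(1+c_1)^{\hs}\exp\big(-e'u-\tfrac12\|u\|_2^2\big)\Big]\le1 .
\]
\end{lemma}

\begin{proof}
Let $T(e)=e+u(e)$. We first check that $T$ is one-to-one. Take $e$ and
$\tilde e$ in $\R^m$, and mark the quantities belonging to $\tilde e$ with a
tilde. By \eqref{eq:kkt} and the monotonicity of subgradients,
\[
(Q(e)-Q(\tilde e))'(u-\tilde u)
=\|u-\tilde u\|_2^2+\tfrac12m\lambda(g-\tilde g)'(\hb-\tilde\beta)\ge0 .
\]
Since $Q_2\ge c_1$, it follows that
\begin{equation}\label{eq:mono}
(Q(e)-Q(\tilde e))'(T(e)-T(\tilde e))\ge c_1\|e-\tilde e\|_2^2,
\end{equation}
and so $T(e)=T(\tilde e)$ forces $e=\tilde e$.

Next we compute the Jacobian. Partition $\R^m$ into the Borel sets
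$\Omega_\sigma$ on which $\hb$ has sign vector $\sigma\in\{-1,0,1\}^p$. Fix a
non-empty $\Omega_\sigma$, and let $A$ be the support of $\sigma$. The columns
of $Z_A$ are linearly independent (Section \ref{sec:cv}), so the orthogonal
projection onto their span is $VV'$, where $V$ has $|A|$ orthonormal columns. On
$\Omega_\sigma$, the rows of \eqref{eq:kkt} indexed by $A$ give
\[
Z\hb=VV'(Z\beta+Q(e))-\tfrac12m\lambda Z_A(Z_A'Z_A)^{-1}\sigma_A ,
\]
where the right-hand side is zero if $A$ is empty. Thus $T$ agrees on
$\Omega_\sigma$ with the map $T_\sigma(e)=e+VV'Q(e)+v_\sigma$, for a constant
vector $v_\sigma$. This map is continuously differentiable on $\R^m$. It is
one-to-one, since it too satisfies \eqref{eq:mono}. With
$D=\mathrm{diag}(Q_2(X_i,e_i))_{i\in J}$, its Jacobian determinant is
\[
\det(I_m+VV'D)=\det(I_{|A|}+V'DV)\ge(1+c_1)^{|A|}.
\]

Let $\phi$ be the $N(0,I_m)$ density. The sets $T(\Omega_\sigma)$ are disjoint,
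so changing variables on each of them gives
\[
1\ge\sum_\sigma\int_{T(\Omega_\sigma)}\phi(z)\,dz
\ge\int_{\R^m}(1+c_1)^{\hs(e)}\phi(e+u(e))\,de .
\]
It remains to note that $\phi(e+u)=\phi(e)\exp(-e'u-\|u\|_2^2/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

Let $\kappa=\log(1+c_1)$. By Lemma \ref{lem:cov} and Markov's inequality, with
probability at least $1-\exp(-x)$,
\begin{equation}\label{eq:markov}
\kappa\hs\le e'u+\tfrac12\|u\|_2^2+x .
\end{equation}
Let $\Pi_A$ be the orthogonal projection onto the span of the columns of
$Z_{A\cup S}$. Then $\|\Pi_Ae\|_2^2$ is chi-squared with at most $|A|+s$ degrees
of freedom, so $\Ep\exp(\|\Pi_Ae\|_2^2/4)\le2^{(|A|+s)/2}$. Consequently
\[
\sum_{A\subset\{1,\dots,p\}}\Ep\exp\Big(\tfrac14\|\Pi_Ae\|_2^2-|A|\log p-s\Big)
\le\Big(1+\frac{\sqrt2}{p}\Big)^p<5 .
\]
Hence, with probability at least $1-5\exp(-x)$, we have
$\|\Pi_Ae\|_2^2\le4(|A|\log p+s+x)$ for all $A$. Taking for $A$ the support of
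$\hb$, we have $u=\Pi_Au$, and therefore
\[
e'u\le\frac{\kappa\|\Pi_Ae\|_2^2}{8\log p}+\frac{2\log p}{\kappa}\|u\|_2^2
\le\frac{\kappa\hs}{2}+\frac{\kappa(s+x)}{2\log p}+\frac{2\log p}{\kappa}\|u\|_2^2 .
\]
Substituting this into \eqref{eq:markov} and using $\log p\ge\log2$ proves the
theorem. \qed

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}[Rudelson and Vershynin]\label{lem:rv}
Let $x_1,\dots,x_m\in\R^d$, where $2\le m\le d$, let $2\le\ell\le d$, and let
$\eta_1,\dots,\eta_m$ be independent uniform signs. Then, for a universal
constant $C$,
\[
\Ep\sup_{\delta\in\mathcal S^d(\ell)}\Big|\sum_{i=1}^m\eta_i(x_i'\delta)^2\Big|
\le C\max_i\|x_i\|_\infty\,(\log\ell)\sqrt{\ell\log d\,\log m}
\sup_{\delta\in\mathcal S^d(\ell)}\Big(\sum_{i=1}^m(x_i'\delta)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
This is Lemma 3.5 of \cite{RV06}, applied after rescaling so that
$\max_i\|x_i\|_\infty=1$; see also \cite{RV08}.
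\end{proof}

\begin{lemma}\label{lem:conc}
The following hold for all $x>0$.
\begin{enumerate}
\item[(a)] If $\zeta_1,\dots,\zeta_m$ are independent and centered, with
$|\zeta_i|\le B$ and $\sum_i\Ep\zeta_i^2\le v$, then
$\Pr(|\sum_i\zeta_i|>\sqrt{2vx}+Bx)\le2\exp(-x)$.
\item[(b)] If $e\sim N(0,I_m)$ and $f$ is $B$-Lipschitz, then
$\Pr(|f(e)-\Ep f(e)|>B\sqrt{2x})\le2\exp(-x)$.
\item[(c)] If $N$ is binomial with $m$ trials and success probability at least
$\pi$, then $\Pr(N<m\pi/2)\le\exp(-m\pi^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are Bernstein's inequality, the Gaussian concentration inequality and
Hoeffding's inequality; see Theorems 2.10, 5.6 and 2.8 of \cite{BLM13}.
\end{proof}

\end{document}
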